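\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{A short proof of Gavrilov's bound for the cyclicity of Hamiltonian two-saddle cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent MSC scheme numbers: 34C07, 34C08, 34C05
\begin{abstract}
We give a short proof of Gavrilov's upper bound for the number of limit cycles born from a Hamiltonian two-saddle cycle in an analytic family, and we lower the bound by one. The proof applies Cauchy's formula to the first return map on a fixed half-disc.
\end{abstract}
\tableofcontents

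\section{Introduction}

Let $X_\eps$ be an analytic family of real analytic vector fields in the plane, and let $\Gamma_k$ be a polycycle of $X_0$ with $k$ hyperbolic saddles. Its cyclicity is the supremum of the integers $N$ such that, along some sequence $\eps\to0$, the field $X_\eps$ has $N$ limit cycles converging to $\Gamma_k$. For $k=1$ it was estimated by Roussarie \cite{rous86,rous98}, by means of asymptotic expansions of the Dulac map. Dumortier and Roussarie \cite{duro06} treated Hamiltonian two-saddle cycles in this way, assuming that one of the two connections persists.

Gavrilov \cite{gavr11} removed this assumption. He bounded the cyclicity of a Hamiltonian two-saddle cycle in terms of vanishing orders attached to the return map and to three holonomy maps. His method was reworked in \cite{gavr13}, where it gives the finite cyclicity of every two-saddle cycle, and in \cite{gail15}, where it is applied to quadratic systems.

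These three papers apply the argument principle, in the manner of Petrov \cite{petr90}, to the difference of two Dulac maps. The contour follows the zero locus of the imaginary part of a Dulac map, and so it moves with $\eps$. One has to prove that such loci are analytic curves up to the singular point, count their intersections, follow the argument along a contour with corners, and take care of the zeros which lie on the contour.

\emph{Our aim is to prove Gavrilov's theorem, in a slightly sharper form, without these curves and without the argument principle.}

We make two changes. First, we work with the return map $P$ itself. If the saddles are numbered suitably, both singular points of $P$ are real, and $P$ is continuous on a fixed closed half-disc and holomorphic inside it. The zeros of $\Im P$ on the diameter correspond to fixed points of holonomy maps (Lemma \ref{return}). Second, we multiply $P-id$ by a rational function whose poles cancel the limit cycles and whose zeros cancel the sign changes of $\Im P$. Cauchy's formula shows that the product grows at most like a simple pole (Lemma \ref{cauchy}). Letting $\eps$ tend to zero gives the theorem.

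Several ingredients are not new. Looking at the imaginary part along a cut is Petrov's idea. Its link with fixed points of holonomies is Gavrilov's, and the relations (\ref{monodromy}) and $h(\bar w)=w$ below appear in \cite[Lemmas 1 and 2]{gavr13} and \cite[section 4.1]{gail15}. The continuation of the Dulac map in a logarithmic chart is classical, see \cite{ilya91,rous98}. We prove what we need of these facts. Removing sign changes by a polynomial factor is a familiar device in the theory of orthogonal polynomials.

The main text deals with one parameter. In Appendix \ref{multi} we obtain the multi-parameter theorem of \cite{gavr11} as well, using the curve selection lemma in place of Hironaka's theorem.

\section{Description of the result}
\label{description}

Let $\Gamma_2$ consist of two saddles $p_1,p_2$ and two connections. We assume that it is Hamiltonian: near $\Gamma_2$ the field $X_0$ has an analytic first integral $f$ with Morse critical points at $p_1,p_2$, and $\Gamma_2\subset\{f=0\}$ is the limit, as $t\to0^+$, of periodic orbits $\gamma(t)\subset\{f=t\}$. The deformation defines the foliation
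$$
\F_\eps:\quad df+\eps\,\omega_\eps=0,
$$
where the one-form $\omega_\eps$ is real analytic in $x,y,\eps$. We extend $f$ and $\F_\eps$ to a complex neighborhood of $\Gamma_2$.

Let $\sigma$ be a cross-section to either connection, parameterized by $t=f|_\sigma$. If the return map $P_\eps$ is the identity for all $\eps$, there are no limit cycles, and we exclude this case. Then, for $t>0$,
\begin{equation}\label{pmap}
P_\eps(t)=t+\eps^dM(t)+O(\eps^{d+1}),\qquad M\not\equiv0 .
\end{equation}
By \cite{gavr05,gail05}, the Poincar\'e--Pontryagin function $M$ has a leading term
\begin{equation}\label{leading}
M(t)\sim c\,t^p(\log t)^q\quad(t\to0^+),\qquad c\neq0,\quad q\geq0 .
\end{equation}
This fact is needed to state the theorem. It enters the proof only in the last step.

Let $\delta_i(t)\subset\{f=t\}$ be the loop vanishing at $p_i$, joined to $\sigma$ along the connection which $\sigma$ meets. We orient $\delta_1(t)$ and $\delta_2(t)$ so that they have the same intersection index with $\gamma(t)$. The holonomy $h^\eps_{\delta_i}$ of $\F_\eps$ along $\delta_i$ is that of a loop around $p_i$ in the complexified connection, so it is holomorphic near $(t,\eps)=(0,0)$. If $h$ is one of the maps $h^\eps_{\delta_1}$, $h^\eps_{\delta_2}$, $h^\eps_{\delta_1}\circ h^\eps_{\delta_2}$, and is not the identity for all $\eps$, then
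\begin{equation}\label{hmap}
h(t)=t+\eps^{e}\bigl(M_h(t)+O(\eps)\bigr),\qquad M_h\not\equiv0,
\end{equation}
uniformly on a disc centered at $t=0$.

\begin{definition}[\cite{gavr11}]
The characteristic number $\nu(P_\eps)$ is the exponent $p$ in (\ref{leading}). The characteristic number $\nu(h)$ is the order of vanishing of $M_h$ at $t=0$.
\end{definition}

To cover the degenerate cases, we put $\nu(h^\eps_{\delta_i})=1$ if $h^\eps_{\delta_i}\equiv id$, and $\nu(h^\eps_{\delta_1}\circ h^\eps_{\delta_2})=0$ if $h^\eps_{\delta_1}\circ h^\eps_{\delta_2}\equiv id$. Inverting a map changes the sign of its Poincar\'e--Pontryagin function. Conjugating it by an analytic family which is the identity at $\eps=0$ leaves this function unchanged. Neither operation affects $\nu$.

\begin{theorem}\label{main}
We have
\begin{equation}\label{bound}
Cycl(\Gamma_2,\F_\eps)\leq\nu(P_\eps)+\max\{\nu(h^\eps_{\delta_1}),\nu(h^\eps_{\delta_2})\}+\nu(h^\eps_{\delta_1}\circ h^\eps_{\delta_2}),
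\end{equation}
and the inequality is strict if $q>0$ in (\ref{leading}).
\end{theorem}

Theorem 1 of \cite{gavr11} is the inequality (\ref{bound}) with $1$ added to the right-hand side.

\medskip\noindent
\textbf{Example.} Suppose that $M(t)\sim c\,t^p\log t$, and that the integrals of $\omega_0$ over $\delta_1(t)$, $\delta_2(t)$ and $\delta_1(t)+\delta_2(t)$ all vanish to order exactly $p$. The bound of \cite{gavr11} is $3p+1$, while Theorem \ref{main} gives $3p-1$. For $p=1$ we recover the bound $2$, which was obtained for quadratic systems in \cite[section 4.1]{gail15}.

\section{The Dulac map}
\label{dulacsection}

Near a saddle choose real Morse coordinates in which $f=xy$ and the orbits $\gamma(t)$ cross the first quadrant. The separatrices of $\F_\eps$ are analytic curves which depend analytically on $\eps$ (the theorem of Briot and Bouquet, see \cite{mamo80,rous98}). We send them to the axes by a real analytic change of coordinates, equal to the identity for $\eps=0$. The foliation becomes
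\begin{equation}\label{normal}
x\,dy+y\bigl(1+\eps\,b(x,y,\eps)\bigr)dx=0 .
\end{equation}
After rescaling $x,y$ and $f$, we may assume that $b$ is holomorphic and bounded for $|x|,|y|<3$ and small complex $\eps$.

The Dulac map $D$ is defined by the condition that the real orbit through $(z,1)$, $z>0$, passes through $(1,D(z))$. Let $h$ be the holonomy of the section $\{x=1\}$ obtained by lifting the clockwise circle $|x|=1$ to the leaves. It is holomorphic for $|y|\leq1$, it fixes $0$, and it is the identity for $\eps=0$. From now on we omit $\eps$ from the notation of maps.

\subsection{Analytic continuation}

\begin{lemma}\label{continuation}
For sufficiently small $r>0$, the function $L(\zeta)=\log D(e^\zeta)$ extends holomorphically in $(\zeta,\eps)$ to all small complex $\eps$ and all $\zeta$ in the half-strip
$$
\Pi=\{\Re\zeta<\log r,\ |\Im\zeta|<2\pi\}.
$$
Uniformly on $\Pi$,
\begin{equation}\label{estimates}
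L(\zeta)=\zeta\,(1+O(\eps)),\qquad L'(\zeta)=1+O(\eps).
\end{equation}
If $\zeta\in\Pi$ and $\Im\zeta<0$, then
\begin{equation}\label{monodromy}
e^{L(\zeta+2\pi i)}=h\bigl(e^{L(\zeta)}\bigr).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
With $x=e^\xi$ and $y=e^\eta$, equation (\ref{normal}) reads
\begin{equation}\label{ode}
\frac{d\eta}{d\xi}=-1-\eps\,b(e^\xi,e^\eta,\eps),\qquad\Re\xi<1,\quad\Re\eta<1 .
\end{equation}
Take $\eps$ so small that $|\eps b|\leq1/2$. For $\Re\zeta<0$ let $\eta(\xi;\zeta)$ be the solution which vanishes at $\xi=\zeta$. Along each ray from $\zeta$ with $|\arg(\xi-\zeta)|<\pi/4$, its derivative is bounded and its real part decreases, because $\cos(\pi/4)>1/2$. The solution therefore extends, holomorphically in $\xi,\zeta,\eps$, to the triangle
$$
\Delta_\zeta=\{\xi:\ |\arg(\xi-\zeta)|<\pi/4,\ \Re\xi<1\}.
$$

If $\zeta$ lies in the angle $|\arg(-\zeta)|<\pi/4$, then $0\in\Delta_\zeta$, and $L(\zeta)=\eta(0;\zeta)$ is the required extension. Integrating (\ref{ode}) from $\zeta$ to $0$ gives $L(\zeta)-\zeta=O(\eps\zeta)$ in the whole angle. For small $r$ and $\zeta\in\Pi$, the angle contains the disc with center $\zeta$ and radius $|\zeta|/2$. Cauchy's inequality then gives the estimate of $L'$.

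For small $r$ and $\zeta\in\Pi$, the triangle $\Delta_\zeta$ also contains the segment from $0$ to $-2\pi i$. Along this segment $(e^\xi,e^\eta)$ is the lift which defines $h$, so $e^{\eta(-2\pi i;\zeta)}=h(e^{L(\zeta)})$. Since (\ref{ode}) is $2\pi i$-periodic in $\xi$, we have $\eta(-2\pi i;\zeta)=\eta(0;\zeta+2\pi i)$. This proves (\ref{monodromy}). $\Box$

\subsection{The image of the negative half-axis}

Let $\eps$ be real and small. We denote by $D$ the branch of the Dulac map on $|z|<r$, $0\leq\arg z<2\pi$, and put $D(0)=0$. The first estimate in (\ref{estimates}) gives $|D(z)|\leq|z|^{1/2}$. Hence $D$ is continuous at $0$, and $D\to id$ uniformly as $\eps\to0$. As $L$ is real on the real axis, the second estimate gives
\begin{equation}\label{arg}
\arg D(z)=(1+O(\eps))\arg z .
\end{equation}
The same statements hold for $D^{-1}$, which is the Dulac map obtained by exchanging $x$ and $y$. By analytic continuation, $D(D^{-1}(w))=w$ for $|w|<r/2$, $0\leq\arg w\leq3\pi/2$.

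\begin{lemma}\label{real}
The map $D$ is injective on the sector
$$
V=\{0<|z|<r,\ \pi/4<\arg z<7\pi/4\}.
$$
A point $z\in V$ is real if and only if $w=D(z)$ satisfies $h(\bar w)=w$.
\end{lemma}

\noindent\textbf{Proof.}
The function $L$ is injective on the convex set $\Pi$, because $\Re L'>0$. By (\ref{arg}) we have $0<\Im L<2\pi$ over $V$, so $D$ is injective on $V$. If $z=e^\zeta\in V$ with $0<\Im\zeta<2\pi$, then $\bar z=e^{\bar\zeta+2\pi i}\in V$, and (\ref{monodromy}) gives $D(\bar z)=h(\bar w)$. Thus $\bar z=z$ is equivalent to $h(\bar w)=w$. $\Box$

\section{Cyclicity of two-saddle cycles}
\label{mainsection}

In this section $\eps$ runs through a sequence of non-zero real numbers tending to $0$, and we pass to subsequences freely.

\subsection{The return map on a half-disc}

At each saddle $p_i$ take coordinates (\ref{normal}) in which the connection meeting $\sigma$ is the positive $x$-axis. Let $D_i,h_i$ be the corresponding maps $D,h$. Let $T$ be the transport along this connection from the section $\{x=1\}$ at $p_1$ to the section $\{x=1\}$ at $p_2$. Let $S$ be the transport along the other connection from $\{y=1\}$ at $p_2$ to $\{y=1\}$ at $p_1$. The maps $S$ and $T$ are real, holomorphic near the origin, and equal to the identity for $\eps=0$. Their derivatives are $1+O(\eps)$, so they preserve the sign of the imaginary part. Put
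$$
g=T\circ D_1,\qquad P=S\circ D_2^{-1}\circ g,\qquad H=h_2\circ T\circ h_1^{-1}\circ T^{-1}.
$$

Up to inversion and conjugation as in section \ref{description}, the maps $P$, $h_i$ and $H$ are $P_\eps$, $h^\eps_{\delta_i}$ and $h^\eps_{\delta_1}\circ h^\eps_{\delta_2}$. To check this for $H$, note that $x$ is a holomorphic coordinate on $\{f=t\}$ near each saddle, and that $\gamma(t)$ crosses the circle $|x|=1$ outwards at one saddle and inwards at the other. The loops which define $h_1^{-1}$ and $h_2$ therefore have the same intersection index with $\gamma(t)$.

Exchanging $p_1$ and $p_2$ replaces $T$ by $T^{-1}$ and does not change (\ref{bound}). So we may assume that
\begin{equation}\label{order}
T(0)\leq0 .
\end{equation}

Fix a small $R>0$ such that the functions $M_{h_2}$ and $M_H$ of (\ref{hmap}), when defined, have no zeros in $0<|w|\leq2R$. Let
$$
U=\{z:\ |z|\leq R,\ \Im z\geq0\}.
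$$
Each factor of $P$ tends uniformly to the identity, so the successive images of $U$ stay in the disc of radius $2R$. On $[0,R]$ the function $g$ is real and increasing. By (\ref{order}) it has a unique zero $a\in[0,R)$, and $a\to0$ with $\eps$. The real return map is defined and analytic on $(a,R]$. Limit cycles which tend to $\Gamma_2$ give distinct fixed points of $P$ in $(a,R)$ which tend to $0$.

\begin{lemma}\label{return}
The map $P$ is continuous on $U$, holomorphic inside $U$, and real on $[a,R]$. There are real points $u_1,\dots,u_k$, tending to $0$ with $\eps$, such that
$$
k\leq\nu(h_2)+\nu(H)-1
$$
and $(u-u_1)\cdots(u-u_k)\Im P(u)$ does not change sign on $[-R,a]$.
\end{lemma}

\noindent\textbf{Proof.}
We have $T(w)=T(0)+w(1+O(\eps))$, and $T$ preserves the sign of $\Im w$. By (\ref{arg}) and (\ref{order}),
$$
\Im g(z)>0\ \text{ if }\ 0<\arg z\leq\frac{3\pi}4,\qquad
\Re g(z)<0\ \text{ if }\ \frac{3\pi}4\leq\arg z\leq\pi .
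$$
Hence $g$ maps $U$ into the closed sector $0\leq\arg w\leq3\pi/2$, and the interior of $U$ into the interior of this sector. The map $D_2^{-1}$ is continuous on the sector and holomorphic inside it. This proves the first assertion.

Let $-R\leq u<a$ and $w=g(u)$. Then $\Re w<0$, so $D_2^{-1}(w)\in V$. By Lemma \ref{real}, $P(u)$ is real if and only if $h_2(\bar w)=w$. If $u\geq0$, then $\bar w=w$. If $u<0$, then Lemma \ref{real} applied to $D_1$ gives $\bar w=T\circ h_1^{-1}\circ T^{-1}(w)$. Therefore
\begin{equation}\label{fixed}
\Im P(u)=0\quad\Longleftrightarrow\quad
\begin{cases}
h_2(w)=w,&\text{if }0\leq u<a,\\
H(w)=w,&\text{if }-R\leq u<0.
\end{cases}
\end{equation}
The map $g$ is injective on each of these two intervals.

By (\ref{hmap}) and Hurwitz's theorem, $h_2$ and $H$ have at most $\nu(h_2)$ and $\nu(H)$ fixed points in $|w|<2R$, and these points tend to $0$. One fixed point of $h_2$ is $w=0$, which is excluded because $\Re w<0$. So the continuous function $\Im P$ has at most $\nu(h_2)-1$ zeros on $[0,a)$ and at most $\nu(H)$ zeros on $[-R,0)$. They tend to $0$, since $g\to id$. We take for $u_j$ those zeros at which $\Im P$ changes sign.

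If $h_2$ or $H$ is the identity, then by (\ref{fixed}) the function $\Im P$ vanishes on the whole corresponding interval, and no point $u_j$ is needed there. $\Box$

\subsection{A consequence of Cauchy's formula}

\begin{lemma}\label{cauchy}
Let $G$ be continuous on $U$ and holomorphic inside $U$, with $|G|\leq K$ on the half-circle $|z|=R$. Suppose that $\Im G$ vanishes on $[a,R]$ and does not change sign on $[-R,a]$. Then
$$
|G(t)|\leq KR\left(\frac1{t-a}+\frac1{R-t}\right),\qquad a<t<R .
$$
\end{lemma}

\noindent\textbf{Proof.}
The integral of $G$ over the boundary of $U$ is zero. Hence
$$
\int_{-R}^a|\Im G(u)|\,du=\left|\Im\int_{-R}^RG(u)\,du\right|\leq\pi RK .
$$
Extend $G$ by Schwarz reflection across $(a,R)$. Cauchy's formula in the disc slit along $[-R,a]$ reads
$$
G(t)=\frac1\pi\int_{-R}^a\frac{\Im G(u)}{u-t}\,du+\frac1{2\pi i}\int_{|z|=R}\frac{G(z)}{z-t}\,dz .
$$
The two terms have modulus at most $KR/(t-a)$ and $KR/(R-t)$. $\Box$

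\subsection{Proof of Theorem \ref{main}}

Suppose that, along our sequence, $P$ has $N$ distinct fixed points $z_1,\dots,z_N$ in $(a,R)$ which tend to $0$. We may assume that the number $k$ in Lemma \ref{return} does not depend on $\eps$. Put
\begin{equation}\label{G}
G(z)=\frac{P(z)-z}{\eps^d}\cdot\frac{(z-u_1)\cdots(z-u_k)}{(z-z_1)\cdots(z-z_N)} .
\end{equation}
The singularities at the points $z_j$ are removable, and the denominator has constant sign on $[-R,a]$. By Lemma \ref{return}, we may apply Lemma \ref{cauchy} to $G$.

By Lemma \ref{continuation}, $P$ extends holomorphically in $(z,\eps)$ to a neighborhood of $W\times\{0\}$, where
$$
W=\{0<|z|<2R,\ -\pi/4<\arg z<5\pi/4\}.
$$
The coefficients of $1,\eps,\dots,\eps^{d-1}$ in $P(z)-z$ vanish for $z>0$ by (\ref{pmap}), and hence on all of $W$. It follows that $G(z)\to\pm M(z)z^{k-N}$ uniformly on compact subsets of $U\setminus\{0\}$. In particular the constant $K$ in Lemma \ref{cauchy} can be chosen independent of $\eps$. Fixing $t\in(0,R)$ and letting $\eps\to0$, we get
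$$
|M(t)|\,t^{k-N}\leq KR\left(\frac1t+\frac1{R-t}\right).
$$
Thus $M(t)=O(t^{N-k-1})$ as $t\to0^+$. By (\ref{leading}) this means that $N\leq p+k+1$, with strict inequality if $q>0$. Since $k+1\leq\nu(h_2)+\nu(H)$, the theorem follows. $\Box$

\begin{remark}
The points $z_j$ in (\ref{G}) may be repeated according to their multiplicity. They may also include pairs of complex conjugate fixed points of $P$ in the disc slit along $[-R,a]$, since the denominator is then still real and of constant sign on $[-R,a]$. So the bound holds for all fixed points in this slit disc which tend to $0$, real or complex, counted with multiplicity.
\end{remark}

\appendix
\section{Multi-parameter deformations}
\label{multi}

Let $\F_\lambda$, $\lambda\in(\R^m,0)$, be an analytic deformation of $df=0$ whose return map is not the identity for all $\lambda$. The following statement sharpens the theorem of \cite[Appendix B]{gavr11} by one.

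\begin{theorem}\label{main+}
There is a germ of analytic curve $\eps\mapsto\lambda(\eps)$, $\lambda(0)=0$, such that $Cycl(\Gamma_2,\F_\lambda)$ is at most the right-hand side of (\ref{bound}) computed for the family $\F_{\lambda(\eps)}$.
\end{theorem}

We use two standard facts, both of which appear in this context in \cite{rous01,gavr08}.

The first is the curve selection lemma \cite{loja65}: every point in the closure of a real semi-analytic set is the value at $\eps=0$ of an analytic curve which lies in the set for $\eps>0$.

The second is division in the Bautin ideal \cite{rous98}. Let $\Phi(z,\lambda)$ be holomorphic near $\Omega\times\{0\}$, where $\Omega\subset\C$ is a domain. Let $I\subset\C\{\lambda\}$ be the ideal generated by the Taylor coefficients of $\Phi(\cdot,\lambda)$ at a point of $\Omega$, and choose generators $\varphi=(\varphi_1,\dots,\varphi_s)$ among these coefficients. Then near every point of $\Omega\times\{0\}$ we have
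\begin{equation}\label{division}
\Phi(z,\lambda)=\sum_j\varphi_j(\lambda)\Phi_j(z,\lambda)
\end{equation}
with holomorphic $\Phi_j$. Indeed, let $\mathfrak m$ be the maximal ideal of $\C\{\lambda\}$. For each $l$, the class of $\Phi$ in the finite-dimensional space $\C\{\lambda\}/(I+\mathfrak m^l)$ is a holomorphic function of $z$, which vanishes on $\Omega$ by the identity theorem. Krull's intersection theorem then gives (\ref{division}).

\medskip\noindent\textbf{Proof of Theorem \ref{main+}.}
Choose a sequence $\lambda_n\to0$, with $P\neq id$, which realizes the cyclicity. That is, for every integer $N\leq Cycl(\Gamma_2,\F_\lambda)$ and large $n$, the foliation $\F_{\lambda_n}$ has $N$ limit cycles, which tend to $\Gamma_2$. We may assume (\ref{order}).

Let $\Phi$ be any of the four maps $P-id$, $h_1-id$, $h_2-id$, $H-id$. For $\Omega$ we take a sector $W$ in the first case, and a disc centered at $0$ in the others. Write $\varphi(\lambda_n)=\rho_nv_n$, where $\rho_n\geq0$ and $v_n\in\C^s$ is a unit vector. After passing to a subsequence, $v_n\to v^*$, and the numbers $\rho_n$ are either all zero or all positive. If they are zero, then $\Phi(\cdot,\lambda_n)=0$. If they are positive, then by (\ref{division})
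\begin{equation}\label{limit}
\rho_n^{-1}\Phi(\cdot,\lambda_n)\longrightarrow M_\Phi=\sum_jv^*_j\,\Phi_j(\cdot,0)
\end{equation}
locally uniformly on $\Omega$. The limit is not zero, because the numbers $v_j^*$ are among its Taylor coefficients.

Impose, for the four maps simultaneously, the equation $\varphi(\lambda)=\rho v$, together with $\rho=0$ or $\rho>0$ according to the case. This defines a semi-analytic set in the space of $\lambda$ and the four pairs $(\rho,v)$. Apply the curve selection lemma at the limit of our sequence. Along the resulting curve, $\Phi$ vanishes in the case $\rho=0$. In the case $\rho>0$, the quotient $\rho(\eps)^{-1}\Phi(\cdot,\lambda(\eps))$ tends to $M_\Phi$, again by (\ref{division}). As $\rho(\eps)$ is analytic, $M_\Phi$ is a non-zero constant multiple of the corresponding Poincar\'e--Pontryagin function of $\F_{\lambda(\eps)}$.

Sections \ref{dulacsection} and \ref{mainsection} now apply to the sequence $\lambda_n$, with $O(|\lambda|)$ in place of $O(\eps)$. The fact that there was a single parameter was used only for the convergence of $\eps^{-e}(h-id)$ in Lemma \ref{return} and of $\eps^{-d}(P-id)$ in (\ref{G}). In both places we use (\ref{limit}) instead. Hence every $N\leq Cycl(\Gamma_2,\F_\lambda)$ satisfies the stated bound. $\Box$

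\end{document}
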